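\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\newtheorem{nota}[lma]{Notation}
\newtheorem*{pbm}{Problem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\mathrm{ind}}

\title[Quasi-homeomorphic ANRs]{Quasi-homeomorphic ANRs need not have the same homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two compacta are quasi-homeomorphic if each admits maps onto the other with arbitrarily small fibers. Borsuk asked whether quasi-homeomorphic absolute neighborhood retracts must have the same shape, or equivalently the same homotopy type. We show that they need not. For every $n\geq 11$, there are infinitely many compact $n$-dimensional submanifolds of $\R^n$ which are pairwise quasi-homeomorphic and have pairwise distinct homotopy types.

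The proof rests on a stable converse to a theorem of Eilenberg: a compact connected ANR $X$ is homotopy dominated by another one $Y$ if and only if $X\times Q$ admits maps onto $Y\times Q$ with arbitrarily small fibers, where $Q$ is the Hilbert cube. This classifies compact connected Hilbert cube manifolds up to quasi-homeomorphism. We prove the same criterion for regular neighborhoods of polyhedra in Euclidean spaces of large dimension.
\end{abstract}

\maketitle

\section{Introduction}

Maps with small fibers have been used to compare compact metric spaces since the beginnings of dimension theory. A compactum $X$ is said to be \emph{$Y$-like} if it admits maps onto $Y$ whose fibers have arbitrarily small diameter. Following Kuratowski and Ulam \cite{KU}, one calls $X$ and $Y$ \emph{quasi-homeomorphic} if each is like the other. No observation at a fixed positive scale tells such spaces apart, and it is natural to ask which invariants they share.

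For absolute neighborhood retracts (ANRs), the basic result is due to Eilenberg \cite{Eil}: if a compact ANR $X$ is $Y$-like, then $Y$ homotopy dominates $X$. In particular, quasi-homeomorphic compact ANRs have isomorphic homology groups. For closed manifolds much more is true. Ferry \cite{Fer} showed that, in dimension at least five, a map between closed connected manifolds of the same dimension is homotopic to a homeomorphism as soon as its fibers are small enough. At the other extreme, Borsuk found quasi-homeomorphic compacta of different shapes, and he asked whether this can happen for locally well-behaved spaces.

\begin{pbm}
(Borsuk \cite[p.~233]{BorShape}; see also \cite[Section~5]{Kol}.) Do any two quasi-homeomorphic compact ANRs have the same shape? Equivalently, are they homotopy equivalent?
\end{pbm}

The closest earlier work known to us is that of Ko{\l}odziejczyk \cite{Kol}. Her results give a positive answer when the fundamental group is polycyclic-by-finite, and for several classes of two-dimensional ANRs, including those whose fundamental group is a knot group or is elementary amenable of cohomological dimension at most two. These results pass through Eilenberg's theorem and a related question of Borsuk \cite[Chapter~IX, (12.7)]{BorRet}, namely whether compact ANRs that dominate each other are homotopy equivalent. Komendarczyk, Kwasik and Rosicki \cite{KKR} gave further conditions on the fundamental group under which that question has a positive answer, as well as counterexamples among continua that are not ANRs.

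We show that the answer to the Problem is negative, even for compact manifolds with boundary.

\begin{thmintro}\label{intro:main}
(See Theorem~\ref{thm:main}.) For every $n\geq 11$ there are compact connected PL $n$-manifolds $W_0,W_1,W_2,\ldots\subseteq\R^n$ such that any two of them are quasi-homeomorphic, and no two of them are homotopy equivalent.
\end{thmintro}

The fundamental group of each $W_i$ is the Baumslag--Solitar group $BS(1,2)$. This group is metabelian and has cohomological dimension two, so it lies close to the classes covered by the positive results. Theorem~\ref{intro:main} also yields surjective self-maps of $W_0$ with arbitrarily small fibers that are not homotopy equivalences (Corollary~\ref{cor:selfmaps}), in contrast with Ferry's theorem.

Quasi-homeomorphism is not a homotopy-theoretic relation. It is sensitive to dimension and to local structure, and it asks for surjections at every scale between two \emph{fixed} spaces. Mutual domination is therefore only a necessary condition for it. Our main tool shows that the condition becomes sufficient after thickening. We write $N_n(P)$ for a regular neighborhood of the polyhedron $P$ in $\R^n$.

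\begin{thmintro}\label{intro:nbhd}
(See Theorem~\ref{thm:nbhd}.) Let $P$ and $R$ be compact connected polyhedra of dimension at most $k$, where $k\geq 1$, and let $n\geq 2k+3$. Then $N_n(P)$ is $N_n(R)$-like if and only if $R$ homotopy dominates $P$.
\end{thmintro}

The difficulty here is surjectivity. One can cover $N_n(R)$ with space-filling curves growing out of $N_n(P)$, but two such curves must be kept disjoint unless they start at nearby points. We arrange this by changing the spine of $N_n(R)$, in a way that depends on the scale, so that it retracts onto $P$ with approximately connected fibers.

Combining Theorem~\ref{intro:nbhd} with the theory of manifolds modeled on the Hilbert cube $Q$, we obtain a converse to Eilenberg's theorem for all compact connected ANRs.

\begin{thmintro}\label{intro:Q}
(See Theorem~\ref{thm:Q}.) Let $X$ and $Y$ be compact connected ANRs. Then $X\times Q$ is $(Y\times Q)$-like if and only if $Y$ homotopy dominates $X$. In particular, two compact connected Hilbert cube manifolds are quasi-homeomorphic if and only if they dominate each other.
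\end{thmintro}

To deduce Theorem~\ref{intro:main}, we need suitable complexes to thicken. They are obtained from the presentation complex of $BS(1,2)$ by attaching mapping tori of Moore spaces along a loop that is freely homotopic to its own square. Their second homotopy groups are told apart, as modules, by a Fredholm index. The algebra is carried out in Section~\ref{sec:index}, and the construction in Section~\ref{sec:examples}.

\section{Domination and maps with small fibers}

The goal of this section is to turn homotopy dominations into surjections with small fibers. We do this first for regular neighborhoods (Theorem~\ref{thm:nbhd}), and then for Hilbert cube manifolds (Theorem~\ref{thm:Q}).

Throughout, maps are continuous, polyhedra are compact, and a compactum is a nonempty compact metric space. We write $X\leq Y$, and say that $Y$ \emph{dominates} $X$, if there are maps $s\colon X\to Y$ and $d\colon Y\to X$ with $d\circ s\simeq\id_X$. The open Euclidean ball of center $x$ and radius $\ep$ is denoted by $B(x,\ep)$.

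\begin{df}
Let $X$ and $Y$ be compacta. A map $f\colon X\to Y$ is an \emph{$\ep$-map} if it is surjective and each of its fibers has diameter less than $\ep$. We say that $X$ is \emph{$Y$-like} if there is an $\ep$-map $X\to Y$ for every $\ep>0$. We say that $X$ and $Y$ are \emph{quasi-homeomorphic} if $X$ is $Y$-like and $Y$ is $X$-like.
\end{df}

By compactness, the last two notions do not depend on the metrics.

\begin{rem}\label{rem:compose}
Let $f\colon X\to Y$ be an $\ep$-map. The function $(x,x')\mapsto \mathrm{dist}(f(x),f(x'))$ is positive on the compact set of pairs at distance at least $\ep$. Hence there is $\delta>0$ such that every subset of $Y$ of diameter less than $\delta$ has preimage of diameter less than $\ep$. In particular, $g\circ f$ is an $\ep$-map whenever $g$ is a $\delta$-map defined on $Y$.
\end{rem}

We recall Eilenberg's theorem \cite{Eil}, together with its short proof.

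\begin{prop}\label{prop:Eil}
Let $X$ be a compact ANR. There is $\ep>0$ such that every $\ep$-map from $X$ onto a compactum has a left homotopy inverse. In particular, if $X$ is $Y$-like, then $X\leq Y$.
\end{prop}
\begin{proof}
Embed $X$ isometrically in a Banach space, and choose $\ep>0$ such that the open $\ep$-neighborhood of $X$ admits a retraction $q$ onto $X$. Let $f\colon X\to Y$ be an $\ep$-map. Cover $Y$ by finitely many nonempty open sets $U_i$ whose preimages have diameter less than $\ep$. Choose points $x_i\in f^{-1}(U_i)$ and a partition of unity $(\psi_i)$ subordinate to this cover, and set $g(y)=\sum_i\psi_i(y)x_i$. Then $\|g(f(x))-x\|<\ep$ for all $x\in X$. Since $f$ is surjective, $q\circ g$ is defined on all of $Y$. Applying $q$ to the linear homotopy gives $q\circ g\circ f\simeq\id_X$.
\end{proof}

We write $Z\searrow Z_0$ if the polyhedron $Z$ collapses to the subpolyhedron $Z_0$. Recall that the cone on a collapsible polyhedron collapses to its base. We will use the following standard facts about a polyhedron $Z\subseteq\R^n$; see \cite[Chapter~3]{RS} for the first three and \cite{Gug} for the last.

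\begin{enumerate}
\item[(N1)] The regular neighborhoods of $Z$ are the compact PL $n$-manifolds in $\R^n$ which contain $Z$ in their interior and collapse to $Z$. Any two of them are PL homeomorphic.
\item[(N2)] If $Z\searrow Z_0$, then every regular neighborhood of $Z$ is a regular neighborhood of $Z_0$.
\item[(N3)] For every $\delta>0$, some regular neighborhood of $Z$ is a finite union of simplices of diameter less than $\delta$, each of which meets $Z$. (Take a derived neighborhood in a fine triangulation.)
\item[(N4)] If $n\geq 2\dim Z+2$, then any two PL embeddings of $Z$ in $\R^n$ differ by a PL homeomorphism of $\R^n$.
\end{enumerate}

\begin{nota}
Let $P$ be a polyhedron and let $n\geq 2\dim P+2$. We denote by $N_n(P)$ a regular neighborhood of a PL embedded copy of $P$ in $\R^n$. It is homotopy equivalent to $P$, and by (N1) and (N4) it is well defined up to PL homeomorphism.
\end{nota}

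All our surjections come from the next lemma.

\begin{lma}\label{lma:whiskers}
Let $X\subseteq Y\subseteq\R^n$ be polyhedra, with $X$ connected and not a point, and let $\ep>0$. Let $\rho\colon Y\to\R^n$ be a map with $\rho(x)=x$ for all $x\in X$. Suppose that there are connected subpolyhedra $C_1,\ldots,C_m$ of $Y$ and points $x_i\in C_i\cap X$ such that
\[Y=X\cup C_1\cup\cdots\cup C_m \quad\mbox{and}\quad \rho(C_i)\subseteq B(x_i,\ep) \mbox{ for all } i.\]
Then there is a $4\ep$-map $X\to Y$.
\end{lma}
\begin{proof}
Replacing those $C_i$ that have the same point $x_i$ by their union, we may assume that the points $x_i$ are distinct. In a sufficiently fine triangulation of $X$ having them as vertices, their closed stars $S_i$ are pairwise disjoint and satisfy $S_i\subseteq B(x_i,\ep)$. The star $S_i$ is the cone with apex $x_i$ on the link $L_i$, which is nonempty because $X$ has no isolated points. By the Hahn--Mazurkiewicz theorem, there is a surjection $c_i\colon[0,1]\to C_i$ with $c_i(0)=x_i$.

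Define $f\colon X\to Y$ to be the inclusion outside the stars, and for $z\in L_i$ set
\[f\big(x_i+u(z-x_i)\big)=\begin{cases} c_i(1-2u) & \mbox{if } 0\leq u\leq 1/2,\\ x_i+(2u-1)(z-x_i) & \mbox{if } 1/2\leq u\leq 1.\end{cases}\]
Then $f$ is continuous and $f(S_i)=S_i\cup C_i$, so $f$ is surjective. Both $S_i$ and $\rho(f(S_i))$ lie in $B(x_i,\ep)$. Thus $|\rho(f(x))-x|<2\ep$ for all $x\in X$. Each fiber $f^{-1}(y)$ is therefore a compact subset of $B(\rho(y),2\ep)$, and has diameter less than $4\ep$.
\end{proof}

To apply the lemma with $\rho$ a retraction, we need the fibers of $\rho$ to be connected at scale $\ep$. Joining up the fibers of a map along arcs is a familiar idea from the theory of monotone maps; see Walsh \cite{Wal}. We use the following simplicial version.

\begin{prop}\label{prop:spine}
Let $P\subseteq\R^m$ and $R$ be connected polyhedra of dimension at most $k$, where $k\geq1$, and suppose that $P\leq R$. For every $\ep>0$, there exist a polyhedron $R'$ containing $P$ and $R$ as subpolyhedra, and a retraction $r\colon R'\to P$, such that:
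\begin{enumerate}
\item[(a)] $\dim R'\leq k+1$ and $R'\searrow R$;
\item[(b)] $R'$ is a finite union of connected subpolyhedra $C_p$, indexed by points $p\in P$, with $p\in C_p$ and $r(C_p)\subseteq B(p,\ep)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $s\colon P\to R$ and $d\colon R\to P$ with $d\circ s\simeq\id_P$. We may assume that $s$ is simplicial. Let $R_1$ be Whitehead's simplicial mapping cylinder of $s$ (see \cite{Whi}). It is obtained from $R$ by attaching, for each simplex $\sigma$ of $P$ in order of increasing dimension, the cone
\[D(\sigma)=\widehat{\sigma}\ast\Big(s(\sigma)\cup\bigcup_{\tau\subsetneq\sigma}D(\tau)\Big)\]
with a new apex $\widehat\sigma$. By induction, the base of this cone collapses to the simplex $s(\sigma)$, and $\dim D(\sigma)\leq\dim\sigma+1$. Hence $R_1\searrow R$ and $\dim R_1\leq k+1$.

The vertices $\widehat\sigma$ span a copy of the barycentric subdivision of $P$, which we identify with $P$. The inclusion $P\to R_1$ is homotopic to $s$, since both maps carry each $\sigma$ into the contractible complex $D(\sigma)$. Composing a retraction $R_1\to R$ with $d$ thus gives a map $R_1\to P$ whose restriction to $P$ is homotopic to the identity. By the homotopy extension property, there is a retraction $r\colon R_1\to P$.

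Subdivide $R_1$ so that the simplices of $P$ have diameter less than $\ep$. The relative simplicial approximation theorem \cite{Zee} states that a map which is simplicial on a subcomplex is homotopic, relative to that subcomplex, to a map which is simplicial on a subdivision leaving the subcomplex unchanged. We may therefore assume that $r$ is a simplicial retraction.
\vspace{0.2cm}

\textbf{Claim:} \emph{by attaching finitely many cones on arcs, we can enlarge $R_1$ to a simplicial complex $R'$, and extend $r$ to a simplicial retraction $R'\to P$, so that every vertex $v$ of $R'$ is joined to $r(v)$ by an edge path $\alpha(v)$ on which $r$ is constant.}

For a vertex $v$ of $P$, let $\alpha(v)$ be the constant path. Since $R_1$ is connected, its other vertices can be listed as $v_1,\ldots,v_l$ in such a way that each $v_j$ is adjacent to a vertex $u_j$ lying either in $P$ or in $\{v_1,\ldots,v_{j-1}\}$. We will introduce new vertices $w_1,\ldots,w_l$, one at a time, and take
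\[\alpha(v_j)=[v_j,w_j]\cup[w_j,r(v_j)] \quad\mbox{and}\quad \alpha(w_j)=[w_j,r(v_j)].\]
Suppose that this has been done for all indices less than $j$, and set
\[\beta_j=[v_j,u_j]\cup\alpha(u_j)\cup[r(u_j),r(v_j)].\]
The last term is an edge or a vertex of $P$. The path $\alpha(u_j)$ does not contain $v_j$, and it meets $P$ only in its endpoint $r(u_j)$. Hence $\beta_j$ is an arc from $v_j$ to $r(v_j)$. Attach the cone $w_j\ast\beta_j$, and set $r(w_j)=r(v_j)$. Every vertex of this cone is sent to $r(u_j)$ or to $r(v_j)$, so $r$ extends simplicially. It is constant on $\alpha(v_j)$ and on $\alpha(w_j)$, and the claim follows.
\vspace{0.2cm}

The cone on an arc is two-dimensional and collapses to that arc, so (a) holds. For a vertex $p$ of $P$, let $C_p$ be the union of the closed simplices of $R'$ having a vertex in $r^{-1}(p)$. These sets cover $R'$, and $p\in C_p$. By the claim, $C_p$ is connected. Since $r$ is simplicial, $r(C_p)$ lies in the closed star of $p$ in $P$, and hence in $B(p,\ep)$. This proves (b).
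\end{proof}

The polyhedron $R'$ depends on $\ep$, but its regular neighborhood does not. This is what allows us to keep the target fixed in the following theorem.

\begin{thm}\label{thm:nbhd}
Let $P$ and $R$ be connected polyhedra of dimension at most $k$, where $k\geq 1$, and let $n\geq 2k+3$. Then $N_n(P)$ is $N_n(R)$-like if and only if $P\leq R$.
\end{thm}
\begin{proof}
If $N_n(P)$ is $N_n(R)$-like, then $P\leq R$ by Proposition~\ref{prop:Eil}.

For the converse, assume that $P\leq R$. Embed $P$ piecewise linearly in $\R^{n-1}=\R^{n-1}\times\{0\}$, let $X_0$ be a regular neighborhood of $P$ in $\R^{n-1}$, and set
\[X=X_0\times[-1,0]\subseteq\R^n.\]
By (N1), $X$ is a regular neighborhood of $P\times\{-1/2\}$, so $X\cong N_n(P)$. We also have $X\searrow X_0\searrow P$. Given $\ep>0$, we will construct a $4\ep$-map from $X$ onto a space homeomorphic to $N_n(R)$.

Let $R'$, $r$ and the sets $C_p$ be as in Proposition~\ref{prop:spine}. Since $n\geq 2\dim R'+1$, general position extends the embedding of $P$ to a PL embedding of $R'$ in $\R^{n-1}\times[0,\infty)$ with $R'\cap\R^{n-1}=P$. Explicitly, subdivide $R'$ so that $P$ is a full subcomplex, and place the remaining vertices one by one in the open upper half-space, each outside all affine subspaces spanned by at most $n$ of the vertices already placed.

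Set $Z=X\cup R'$, and note that $X\cap R'=P$. Let $\rho\colon Z\to X$ be the identity on $X$ and be equal to $r$ on $R'$. Lemma~\ref{lma:whiskers}, applied with $\rho$ and the sets $C_p$, gives a $4\ep$-map
\[f\colon X\to Z.\]
Choose $\delta>0$ for $f$ as in Remark~\ref{rem:compose}. By (N3), there is a regular neighborhood $Y$ of $Z$ which is a finite union of simplices of diameter less than $\delta/4$, each meeting $Z$. Apply Lemma~\ref{lma:whiskers} again, this time to $Z\subseteq Y$, to these simplices, and to the inclusion $Y\to\R^n$. We obtain a $\delta$-map $g\colon Z\to Y$. Then $g\circ f\colon X\to Y$ is a $4\ep$-map.

It remains to identify $Y$. Since $X\searrow P=X\cap R'$, we have $Z\searrow R'\searrow R$. By (N2), $Y$ is a regular neighborhood of a copy of $R$, and so $Y\cong N_n(R)$.
\end{proof}

We now pass to arbitrary compact ANRs. Let $Q=[0,1]^{\mathbb{N}}$ be the Hilbert cube. We need the following theorems of Edwards, Chapman and West, all of which can be found in \cite{Cha}.

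\begin{enumerate}
\item[(Q1)] If $X$ is a compact ANR, then $X\times Q$ is a $Q$-manifold.
\item[(Q2)] Every compact $Q$-manifold is homeomorphic to $P\times Q$ for some polyhedron $P$.
\item[(Q3)] Two polyhedra $P$ and $P'$ are simple homotopy equivalent if and only if $P\times Q\cong P'\times Q$.
\end{enumerate}

\begin{thm}\label{thm:Q}
Let $X$ and $Y$ be compact connected ANRs. Then $X\times Q$ is $(Y\times Q)$-like if and only if $X\leq Y$. In particular, two compact connected $Q$-manifolds are quasi-homeomorphic if and only if they dominate each other.
\end{thm}
\begin{proof}
One implication follows from Proposition~\ref{prop:Eil}. Assume that $X\leq Y$. By (Q1) and (Q2), there are connected polyhedra $P$ and $R$ with $X\times Q\cong P\times Q$ and $Y\times Q\cong R\times Q$. Then $P\leq R$, so for large $n$ the manifold $N_n(P)$ is $N_n(R)$-like by Theorem~\ref{thm:nbhd}. Taking products with $\id_Q$, we see that $N_n(P)\times Q$ is $(N_n(R)\times Q)$-like. Collapses are simple homotopy equivalences, so (Q3) identifies these two spaces with $X\times Q$ and $Y\times Q$.

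The last assertion follows because, by (Q2), a compact $Q$-manifold is homeomorphic to its product with $Q$.
\end{proof}

\begin{cor}
Let $X$ and $Y$ be compact connected $Q$-manifolds, and assume that $\pi_1(X)$ is polycyclic-by-finite. Then $X$ and $Y$ are quasi-homeomorphic if and only if they are homotopy equivalent.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:Q}, it suffices to show that mutual domination implies homotopy equivalence. Let $d\colon X\to Y$ and $d'\colon Y\to X$ have right homotopy inverses. Ko{\l}odziejczyk proved that a self-map of a connected polyhedron with polycyclic-by-finite fundamental group is a homotopy equivalence whenever it has a right homotopy inverse; see \cite[Section~2]{Kol}. Hence $d'\circ d$ is a homotopy equivalence. Thus $d$ also has a left homotopy inverse, and is a homotopy equivalence.
\end{proof}

\begin{eg}
The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but not simple homotopy equivalent; see \cite{Coh}. By Theorem~\ref{thm:Q} and (Q3), the $Q$-manifolds $L(7,1)\times Q$ and $L(7,2)\times Q$ are quasi-homeomorphic but not homeomorphic. Thus Ferry's theorem has no analogue for Hilbert cube manifolds.
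\end{eg}

\section{An index obstruction to homotopy equivalence}\label{sec:index}

Here we introduce the modules that will occur as second homotopy groups of our examples. We show that they are pairwise non-isomorphic, even after twisting by automorphisms of the fundamental group; see Corollary~\ref{cor:twist}.

\begin{nota}\label{nota:modules}
Let $\F$ be the field with five elements, and set
\[\Gamma=BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle\cong\Z[1/2]\rtimes\Z.\]
For $\lambda\in\F^\times=\{1,2,3,4\}$ and integers $i,j\geq 0$, define left $\F\Gamma$-modules by
\[V_\lambda=\F\Gamma/\F\Gamma(a-\lambda) \quad\mbox{and}\quad V(i,j)=V_1\oplus V_2^{\oplus i}\oplus V_3^{\oplus j}.\]
Note that $2$ and $3$ are inverse to each other in $\F$, and that they are the two square roots of $4=-1$.
\end{nota}

A linear map $T$ between vector spaces over a field is \emph{Fredholm} if its kernel and cokernel are finite-dimensional, and its index is then $\ind(T)=\dim\ker T-\dim\mathrm{coker}\,T$. The index is additive under composition, and is unchanged by adding a map of finite rank.

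\begin{prop}\label{prop:index}
If $V(i,j)\cong V(i',j')$ as $\F\Gamma$-modules, then $i-j=i'-j'$.
\end{prop}
\begin{proof}
Let $\Bbbk$ be an algebraic closure of $\F$. Choose a sequence $\xi=(\xi_l)_{l\in\Z}$ in $\Bbbk^\times$ with $\xi_0=2$ and $\xi_{l+1}=\xi_l^2$ for all $l$, and set $\eta_l=\xi_l^{-1}$. Then
\[\xi_0=2,\qquad \eta_0=3,\qquad \xi_1=\eta_1=4,\qquad \xi_l=\eta_l=1 \mbox{ for } l\geq2.\]
For $l<0$, the elements $\xi_l$ and $\eta_l$ have order at least $8$, and so they do not belong to $\F$.

Let $L$ be the $\Bbbk$-vector space with basis $(e_l)_{l\in\Z}$. The formulas
\[a\cdot e_l=\xi_le_l \quad\mbox{and}\quad t\cdot e_l=e_{l-1}\]
respect the relation $tat^{-1}=a^2$, and thus make $L$ into a $\Gamma$-module $L_\xi$. Define $L_\eta$ in the same way. Evaluation at the class of $1$ identifies $\Hom_{\F\Gamma}(V_\lambda,L_\xi)$ with the $\lambda$-eigenspace of $a$ in $L_\xi$, and similarly for $L_\eta$. With $E=\mathrm{span}\{e_l\colon l\geq 2\}$, we get
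\[\Hom_{\F\Gamma}(V(i,j),L_\xi)=E\oplus\Bbbk^i \quad\mbox{and}\quad \Hom_{\F\Gamma}(V(i,j),L_\eta)=E\oplus\Bbbk^j.\]

Let $\theta\colon V(i',j')\to V(i,j)$ be an isomorphism. Precomposition with $\theta$ gives linear isomorphisms
\[E\oplus\Bbbk^i\to E\oplus\Bbbk^{i'} \quad\mbox{and}\quad E\oplus\Bbbk^j\to E\oplus\Bbbk^{j'}.\]
Let $T_\xi,T_\eta\colon E\to E$ be their upper left corners. The inclusion $E\to E\oplus\Bbbk^i$ has index $-i$, and the projection $E\oplus\Bbbk^{i'}\to E$ has index $i'$. The same holds with $j$ and $j'$, so $T_\xi$ and $T_\eta$ are Fredholm and
\[\ind(T_\xi)=i'-i \quad\mbox{and}\quad \ind(T_\eta)=j'-j.\]

The component $V_1\to V_1$ of $\theta$ sends the class of $1$ to the class of some $w\in\F\Gamma$. Then $T_\xi(v)=w\cdot v$ computed in $L_\xi$, and $T_\eta(v)=w\cdot v$ computed in $L_\eta$. Write $w$ as a linear combination of words of length at most $c$ in $a^{\pm1}$ and $t^{\pm1}$. Since $\xi_l=\eta_l$ for $l\geq 1$, each of these words acts on $e_l$ in the same way in both modules whenever $l>c$. Thus $T_\xi-T_\eta$ has finite rank, and we conclude that $i'-i=j'-j$.
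\end{proof}

For an automorphism $\alpha$ of $\Gamma$ and a $\Gamma$-module $V$, we write $\alpha^*V$ for the module on which $\gamma\in\Gamma$ acts as $\alpha(\gamma)$ acts on $V$.

\begin{cor}\label{cor:twist}
Let $i,i'\geq0$, and let $\alpha$ be an automorphism of $\Gamma$. If $V(i,0)\cong\alpha^*V(i',0)$, then $i=i'$.
\end{cor}
\begin{proof}
The commutator subgroup of $\Gamma$ is $\Z[1/2]$, with $a$ corresponding to $1$. Every automorphism of $\Z[1/2]$ is multiplication by $\pm2^m$ for some $m\in\Z$. Hence $\alpha^{-1}(a)=t^ma^{\kappa}t^{-m}$ for some $m\in\Z$ and $\kappa\in\{1,-1\}$. Using right multiplication by $t^m$ at the second step, we get
\[\alpha^*V_\lambda\cong\F\Gamma/\F\Gamma(\alpha^{-1}(a)-\lambda)\cong\F\Gamma/\F\Gamma(a^\kappa-\lambda)=V_{\lambda^\kappa}.\]
Thus $\alpha^*V(i',0)$ is isomorphic to $V(i',0)$ or to $V(0,i')$. Proposition~\ref{prop:index} gives $i=\pm i'$, and both numbers are nonnegative.
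\end{proof}

\section{Quasi-homeomorphic manifolds of different homotopy types}\label{sec:examples}

We now realize the modules $V(i,j)$ by finite four-dimensional complexes, and show that these complexes dominate each other. Theorem~\ref{thm:nbhd} then produces the manifolds announced in Theorem~\ref{intro:main}.

Let $M=S^2\cup_5e^3$ be the mod $5$ Moore space, and let $M_m$ be the wedge of $m$ copies of $M$. The space $M_m$ is a simply connected suspension, and its only nonzero reduced integral homology group is $H_2(M_m)=\F^m$. Its self-maps need not be determined up to homotopy by their effect on homology, so we restrict to a class for which homology determines the conjugacy class.

\begin{df}
A pointed cellular map $\varphi\colon M_m\to M_m$ is \emph{admissible} if its iterate $\varphi^{2^l}$ is pointed homotopic to the identity for some $l\geq0$. We write $\varphi_*\in\GL_m(\F)$ for the induced automorphism of $H_2(M_m)$.
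\end{df}

\begin{lma}\label{lma:lift}
Every $T\in\GL_m(\F)$ whose order is a power of $2$ is induced by an admissible map. If $\varphi$ and $\psi$ are admissible and $\varphi_*$ is conjugate to $\psi_*$, then there is a pointed homotopy equivalence $c\colon M_m\to M_m$ such that $c\circ\varphi$ and $\psi\circ c$ are pointed homotopic.
\end{lma}
\begin{proof}
The set $[M_m,M_m]$ of pointed homotopy classes is a group under the addition given by the suspension coordinate. The cell structure gives an exact sequence
\[\pi_3(M_m)^m\to[M_m,M_m]\to\pi_2(M_m)^m.\]
The outer terms are finite $5$-groups by Serre's theorem, and hence so is the middle one. Taking $H_2$ defines a map from $[M_m,M_m]$ to the $m\times m$ matrices over $\F$ which is additive. It is surjective because its image contains the matrix units. Each of its fibers therefore has cardinality a power of $5$.

By Whitehead's theorem, the preimage of $\GL_m(\F)$ is the group $\mathcal{E}$ of classes of homotopy equivalences, under composition. We have shown that $\mathcal{E}$ is finite, and that $\mathcal{E}\to\GL_m(\F)$ is a surjection whose kernel is a $5$-group.

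Let $G\subseteq\mathcal{E}$ be the preimage of $\langle T\rangle$. Each Sylow $2$-subgroup of $G$ maps isomorphically onto $\langle T\rangle$, and so it contains exactly one lift of $T$. This proves the first assertion. Since the Sylow $2$-subgroups are conjugate and $\langle T\rangle$ is abelian, any two lifts of $T$ of $2$-power order are conjugate in $G$. Together with the surjectivity of $\mathcal{E}\to\GL_m(\F)$, this proves the second assertion.
\end{proof}

\begin{nota}
Let $K$ be the presentation complex of $\Gamma=\langle a,t\mid tat^{-1}=a^2\rangle$, and let $A\subseteq K$ be the circle corresponding to $a$. The universal cover of $K$ is the product of a tree and a line, so it is contractible. For an admissible map $\varphi\colon M_m\to M_m$, consider the mapping torus
\[T(\varphi)=M_m\times[0,1]\,/\,(x,1)\sim(\varphi(x),0).\]
The base point of $M_m$ sweeps out a circle in $T(\varphi)$, which generates $\pi_1(T(\varphi))\cong\Z$. The universal cover of $T(\varphi)$ is homotopy equivalent to $M_m$. We identify this circle with $A$, fixing once and for all the orientation convention for which $a$ acts on $H_2$ of the universal cover by $\varphi_*$. Set
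\[K(\varphi)=K\cup_AT(\varphi).\]
This is a finite connected CW complex of dimension four.
\end{nota}

Given an admissible $\varphi\colon M_m\to M_m$, we let $\varphi^\sharp$ be the self-map of $M_m\vee M_m$ which carries the first summand identically onto the second, and the second to the first by $\varphi$. Its square is $\varphi\vee\varphi$, so $\varphi^\sharp$ is admissible.

\begin{prop}\label{prop:moves}
Let $\varphi$ and $\psi$ be admissible maps.
\begin{enumerate}
\item We have $\pi_1(K(\varphi))=\Gamma$ and $\pi_2(K(\varphi))\cong\F\Gamma\otimes_{\F\langle a\rangle}\F^m$, where $M_m$ is the domain of $\varphi$ and $a$ acts on $\F^m$ by $\varphi_*$.
\item The complex $K(\psi)$ is a retract of $K(\psi\vee\varphi)$.
\item If $\varphi_*$ and $\psi_*$ are conjugate matrices, then $K(\varphi)\simeq K(\psi)$.
\item We have $K(\psi\vee\varphi)\simeq K(\psi\vee\varphi^\sharp)$ and $K(\varphi)\simeq K(\varphi^\sharp)$.
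\end{enumerate}
\end{prop}
\begin{proof}
(1). The fundamental group is given by van Kampen's theorem. Since $a$ has infinite order, the preimage of $A$ in the universal cover of $K$ is a disjoint union of lines indexed by $\Gamma/\langle a\rangle$. The universal cover of $K(\varphi)$ is obtained by attaching a copy of the universal cover of $T(\varphi)$ along each of these lines. The formula for $\pi_2$ follows from the Mayer--Vietoris sequence and the Hurewicz theorem.

(2). We have $K(\psi\vee\varphi)=K(\psi)\cup_AT(\varphi)$, and the projection $T(\varphi)\to A$ is a retraction.

(3). By Lemma~\ref{lma:lift}, there are a pointed homotopy equivalence $c$ and a pointed homotopy $H$ from $\psi\circ c$ to $c\circ\varphi$. Define a map $T(\varphi)\to T(\psi)$ by
\[[x,u]\mapsto\begin{cases}[c(x),2u] & \mbox{if } 0\leq u\leq 1/2,\\ [H_{2u-1}(x),0] & \mbox{if } 1/2\leq u\leq1.\end{cases}\]
It is an isomorphism on fundamental groups and induces $c_*$ on the homology of the universal covers, so it is a homotopy equivalence. It restricts to a self-map of $A$ homotopic to the identity, and after a homotopy we may assume that it is the identity on $A$. It is then a homotopy equivalence relative to $A$ by \cite[Proposition~0.19]{Hat}, and we extend it by the identity of $K$.

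(4). The space $T(\varphi^\sharp)$ consists of two copies of $M_m\times[0,1]$, which are joined end to end to form a copy of $T(\varphi)$, and whose two base point segments are then identified with each other. In other words, $T(\varphi^\sharp)$ is obtained by attaching $T(\varphi)$ to $A$ along the double covering of $A$ by the base point circle of $T(\varphi)$.

It follows that $K(\psi\vee\varphi)$ and $K(\psi\vee\varphi^\sharp)$ are both obtained from $K(\psi)$ by attaching $T(\varphi)$ along its base point circle. The attaching maps are the loops $a$ and $a^2$, respectively. These loops are freely homotopic in $K$, since $tat^{-1}=a^2$. Homotopic attaching maps give homotopy equivalent spaces \cite[Proposition~0.18]{Hat}. The same argument applies with $K$ in place of $K(\psi)$.
\end{proof}

\begin{rem}
For $\varphi=\id_M$, parts (1) and (4) give $V_1\cong V_1\oplus V_4$. This is a mod $5$ form of the well-known fact that the Hecke algebra of the pair $(\Gamma,\langle a\rangle)$ contains a non-unitary isometry, as in the work of Bost and Connes \cite{BC}.
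\end{rem}

We can now answer Borsuk's question.

\begin{thm}\label{thm:main}
For every $n\geq 11$ there are compact connected PL $n$-manifolds $W_0,W_1,W_2,\ldots\subseteq\R^n$, with fundamental group $BS(1,2)$, such that:
\begin{enumerate}
\item $W_i$ and $W_{i'}$ are quasi-homeomorphic for all $i,i'\geq0$;
\item $W_i$ and $W_{i'}$ are homotopy equivalent only if $i=i'$.
\end{enumerate}
In particular, quasi-homeomorphic compact ANRs need not have the same shape.
\end{thm}
\begin{proof}
The group $\F^\times$ has order $4$. By Lemma~\ref{lma:lift}, for each $\lambda\in\F^\times$ there is an admissible map $\varphi_\lambda\colon M\to M$ inducing multiplication by $\lambda$. For $i,j\geq 0$, let $\chi_{i,j}$ be the wedge of $\varphi_1$ with $i$ copies of $\varphi_2$ and $j$ copies of $\varphi_3$, and set
\[P_{i,j}=K(\chi_{i,j}).\]
By part~(1) of Proposition~\ref{prop:moves}, we have $\pi_1(P_{i,j})=\Gamma$ and $\pi_2(P_{i,j})\cong V(i,j)$.
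\vspace{0.2cm}

\textbf{Claim 1:} \emph{$P_{i,j}\simeq P_{i+1,j+1}$ for all $i,j\geq 0$.}
The matrix induced by $\varphi_\lambda^\sharp$ has characteristic polynomial $x^2-\lambda$. It is thus conjugate to $\mathrm{diag}(1,4)$ if $\lambda=1$, and to $\mathrm{diag}(2,3)$ if $\lambda=4$. We apply parts (4) and (3) of Proposition~\ref{prop:moves}, first to the summand $\varphi_1$ and then to the new summand $\varphi_4$. This gives
\[K(\chi_{i,j})\simeq K(\chi_{i,j}\vee\varphi_4)\simeq K(\chi_{i,j}\vee\varphi_2\vee\varphi_3),\]
which proves the claim.
\vspace{0.2cm}

\textbf{Claim 2:} \emph{$P_{i,0}\leq P_{i',0}$ for all $i,i'\geq0$.}
By part~(2) of Proposition~\ref{prop:moves}, the complex $P_{i,0}$ is a retract of $P_{i'+i,i}$. The latter is homotopy equivalent to $P_{i',0}$ by Claim~1.
\vspace{0.2cm}

\textbf{Claim 3:} \emph{if $P_{i,0}\simeq P_{i',0}$, then $i=i'$.}
A homotopy equivalence, which we may take to be pointed, induces an automorphism $\alpha$ of $\Gamma$ and an isomorphism of $\Gamma$-modules $\pi_2(P_{i,0})\cong\alpha^*\pi_2(P_{i',0})$. The claim follows from Corollary~\ref{cor:twist}.
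\vspace{0.2cm}

By \cite[Theorem~2C.5]{Hat}, each $P_{i,0}$ is homotopy equivalent to a four-dimensional polyhedron $P_i$. Set $W_i=N_n(P_i)$. Part~(1) follows from Claim~2 and Theorem~\ref{thm:nbhd} with $k=4$, and part~(2) follows from Claim~3. The last assertion holds because compact ANRs of the same shape are homotopy equivalent.
\end{proof}

The products $W_i\times Q$ satisfy (1) and (2) as well, so the answer is also negative for compact Hilbert cube manifolds. We close with a consequence for self-maps.

\begin{cor}\label{cor:selfmaps}
For every $\ep>0$, there is an $\ep$-map $W_0\to W_0$ which is not a homotopy equivalence.
\end{cor}
\begin{proof}
Let $f\colon W_0\to W_1$ be an $\ep$-map. By Remark~\ref{rem:compose} and Proposition~\ref{prop:Eil}, we can choose $g\colon W_1\to W_0$ such that $g\circ f$ is an $\ep$-map and $g$ has a left homotopy inverse. If $g\circ f$ were a homotopy equivalence, then $g$ would also have a right homotopy inverse. We would get $W_1\simeq W_0$, contradicting Theorem~\ref{thm:main}.
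\end{proof}

\begin{rem}
The bound $n\geq 11$ comes from general position. We do not know the least dimension in which quasi-homeomorphic compact ANRs can have different homotopy types.
\end{rem}

\end{document}
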